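\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=1.1in,right=1.1in,top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Eat}{E_{\mathrm{at}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Long-range interaction in M\"uller theory]{Sharp asymptotics of the long-range interaction of atoms in M\"uller theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

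\begin{document}

\begin{abstract}
Place $M$ identical neutral atoms at mutual distances $R_{ij}\ge R\gg1$. In Schr\"odinger theory their interaction is governed by the van der Waals law $-R_{ij}^{-6}$. We determine the corresponding law for M\"uller's density matrix functional:
\[
E=M\Eat-A\sum_{i<j}\frac{e^{-\kappa R_{ij}}}{R_{ij}}+O\big(Me^{-\kappa'R}\big),\qquad \kappa=\sqrt{-8\mu-1}>0,\quad \kappa'>\kappa .
\]
Here $\mu$ is the chemical potential of the atom, and the remainder is uniform in $M$ and in the positions. We also prove that $A>0$ for every nuclear charge. Thus the theory has no van der Waals force, and a Yukawa attraction takes its place.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
Consider $M$ nuclei of charge $Z>0$ at distinct points $a_1,\dots,a_M\in\R^3$, and put $R_{ij}=|a_i-a_j|$. For a density matrix $0\le\gamma\le1$ on $L^2(\R^3;\mathbb C^q)$ with density $\rho_\gamma$, M\"uller's functional \cite{Mu,BB} is
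\begin{equation}\label{eq:E}
\begin{split}
\mathcal E(\gamma)={}&\tfrac12\Tr(-\Delta\gamma)-\sum_j\int\frac{Z\rho_\gamma(x)}{|x-a_j|}\,dx+D(\rho_\gamma)\\
&-\frac12\iint\frac{|\gamma^{1/2}(x,y)|^2}{|x-y|}\,dx\,dy+\sum_{i<j}\frac{Z^2}{R_{ij}},
\end{split}
\end{equation}
where $D(\sigma)=\frac12\iint\overline{\sigma(x)}\sigma(y)|x-y|^{-1}$ and spin indices are summed. It is the Hartree--Fock functional with $\gamma$ replaced by $\gamma^{1/2}$ in the exchange term, and it is the prototype of the density matrix functionals of quantum chemistry. Let
\[
E(a_1,\dots,a_M)=\inf\{\mathcal E(\gamma):0\le\gamma\le1,\ \Tr\gamma=MZ\},
\]
and write $\Eat$ for this number when $M=1$. The mathematical theory of \eqref{eq:E} was founded by Frank, Lieb, Seiringer and Siedentop. We use the following part of their work.

\begin{theorem}[\cite{FLSS}]\label{thm:FLSS}
The functional $\mathcal E$ is convex. Hence the infimum may be restricted to $\gamma=\Psi^2\otimes1_q$, where $0\le\Psi\le1$ has a real kernel. For one nucleus at the origin there is a minimizer $\Phi^2\otimes1_q$ of this form with $\Phi$ rotation invariant. If $\rho$ is its density and $\varphi=Z|x|^{-1}-\rho*|x|^{-1}$, then
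\begin{equation}\label{eq:EL}
\Big(-\tfrac12\Delta_x-\tfrac12\Delta_y-\varphi(x)-\varphi(y)-\frac1{|x-y|}-2\mu\Big)\Phi(x,y)=-2\Lambda(x,y).
\end{equation}
Here $\mu\le-\frac18$, and $\Lambda\ge0$ is a finite rank operator with $\Phi\Lambda=\Lambda$.
\end{theorem}

The number $\mu$ is the chemical potential of the atom.

A basic test of any model of matter is the force it predicts between distant neutral atoms. For the Schr\"odinger equation, Lieb and Thirring \cite{LT} proved an attraction at least of order $R^{-6}$. The exact law $-CR^{-6}$ was derived, under hypotheses on the atoms, by Morgan and Simon \cite{MS} and by Anapolitanos and Sigal \cite{AS}. The dependence of the remainder on the number of atoms is studied in \cite{An}. In Thomas--Fermi theory the interaction is repulsive and of order $R^{-7}$, by a theorem of Brezis and Lieb \cite{BL}. For the Thomas--Fermi--von Weizs\"acker and Hartree models, binding is proved in \cite{BBL,CL}.

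For M\"uller's functional the closest work is by Goto \cite{Go}, who characterized the stability of molecules by binding inequalities. To our knowledge the size of the long-range interaction has not been determined. The answer is not evident from \eqref{eq:E}. Unlike the Hartree--Fock functional, it is meant to contain correlation, and its minimizers have infinite rank. One might therefore expect it to produce a dispersion force. Our main theorem shows that it does not, and gives the law that holds in its place.

\begin{theorem}\label{thm:main}
Let $Z>0$ and $q\ge1$. Then $\mu<-\frac18$. Set
\[
\kappa=\sqrt{-8\mu-1},\qquad \kappa_*=\min\big\{\sqrt2\,\kappa,\ \sqrt{\kappa^2+3/4}\,\big\}.
\]
There is a constant $A=A(Z,q)\ge0$ with the following property. For each $\kappa'\in(\kappa,\kappa_*)$ there are $C$ and $R_0$, depending only on $Z,q,\kappa'$, such that
\begin{equation}\label{eq:main}
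\Big|E(a_1,\dots,a_M)-M\Eat+A\sum_{i<j}\frac{e^{-\kappa R_{ij}}}{R_{ij}}\Big|\le CMe^{-\kappa'R}
\end{equation}
for every $M\ge2$ and every configuration with $\min_{i\ne j}R_{ij}\ge R\ge R_0$.
\end{theorem}

The constant $A$ is given by \eqref{eq:alpha}. It is the square of an integral in which $\varphi$ and the Pauli multiplier $\Lambda$ enter with opposite signs, so a cancellation is conceivable. It never occurs.

\begin{theorem}\label{thm:sharp}
For all $Z>0$ and $q\ge1$ one has $A>0$. In particular, for two atoms at distance $R\to\infty$,
\[
E(a_1,a_2)-2\Eat=-\big(A+o(1)\big)\frac{e^{-\kappa R}}{R}.
\]
\end{theorem}

Since \eqref{eq:main} is uniform in $M$, it also gives the cohesive energy of dilute bulk matter.

\begin{corollary}\label{cor:bulk}
As $R\to\infty$,
\[
\inf\Big\{\frac{E(a_1,\dots,a_M)}M:\ M\ge2,\ \min_{i\neq j}R_{ij}\ge R\Big\}=\Eat-\big(6A+o(1)\big)\frac{e^{-\kappa R}}R ,
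\]
and large pieces of the face-centred cubic lattice realize this expansion.
\end{corollary}

We treat identical atoms only. If two neutral atoms have different chemical potentials, then moving a small charge from one to the other lowers the sum of their energies. In that case the neutral atoms are not the dissociation products, and the question of a dispersion force does not arise. Other aspects of \eqref{eq:E} have been studied in depth. We mention the bound on the excess charge in \cite{FNV} and the asymptotics of the occupation numbers in \cite{FMNS}.

\subsection{Sketch of the proof}
We identify Hilbert--Schmidt operators with kernels in $L^2(\R^6)$. The symbol $\|\cdot\|$ denotes an $L^2$ norm, and $\|\cdot\|_\op$ the operator norm. An inequality between kernels always means the operator inequality. We write $\{B,G\}=BG+GB$, and $k\circ G$ for the pointwise product of two kernels. Further,
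\[
w(x,y)=|x-y|^{-1},\qquad X=\tfrac12(x+y),\qquad r=x-y,\qquad \la x\ra=\sqrt{1+|x|^2}.
\]
Constants $C,c>0$ never depend on $M$, on $R$ or on the positions. The same holds for quantities $o(1)$, which tend to zero as $R\to\infty$.

Put $W=\varphi-\Lambda$ and $H=-\frac12\Delta-\mu-W$. Since $\{\Lambda,\Phi\}=2\Lambda$, equation \eqref{eq:EL} says that $L\Phi=0$, where
\begin{equation}\label{eq:L}
LG=\{H,G\}-w\circ G=L_0G-\{W,G\}.
\end{equation}
In the variables $(X,r)$ the free part is
\begin{equation}\label{eq:L0}
L_0=-\tfrac14\Delta_X+\tfrac14\kappa^2+\mathfrak h,\qquad \mathfrak h=-\Delta_r-|r|^{-1}+\tfrac14 .
\end{equation}
The hydrogen operator $\mathfrak h\ge0$ has the ground state $\psi(r)=(8\pi)^{-1/2}e^{-|r|/2}$, and $\mathfrak h\ge\frac3{16}$ on its orthogonal complement. Both $L$ and $L_0$ are self-adjoint on $H^2(\R^6)$, and $\Phi\in H^2(\R^6)$.

Formula \eqref{eq:L0} explains the result. The variables $x$ and $y$ can leave the atom together, as a bound pair in the state $\psi$. This gives $\Phi$ a tail $\psi(r)e^{-\kappa|X|}/|X|$, and the tails of two atoms interact \emph{linearly}. Electrostatic penetration and the Pauli principle are \emph{quadratic} effects, and they are smaller because the density decays faster than $e^{-\kappa|x|}$.

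The proof rests on an exact identity (Lemma \ref{lem:identity}). It expresses the energy through a multiple-well version $\LL$ of $L$ and two nonnegative terms. We treat $\LL$ by the interaction matrix method familiar from tunnelling problems \cite{HS}. For the lower bound, the Coulomb term supplies a small potential that turns the interaction matrix into a graph Laplacian. For the upper bound we restore the Pauli principle by L\"owdin's orthogonalization \cite{Lo} and make each atom exactly neutral. This keeps the Coulomb error proportional to $M$.

The harder part is to show that the tail is really present, that is, $\kappa>0$ and $A>0$. For scalar models such facts follow by comparison with a subsolution, as in \cite{BBL}. Here $\Phi$ is positive only as an operator and $H$ is nonlocal, so that argument is not available. We use a Perron--Frobenius theory in the cone of positive operators, in the spirit of Gross \cite{Gr}. It provides a dense set of sources for which a slightly perturbed equation has solutions dominated by $\Phi$. If the tail of $\Phi$ were missing, the tails of all these solutions would be missing too. Pairing them with a growing solution then gives a contradiction.

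Section \ref{sec:main} deduces Theorem \ref{thm:main} from three propositions about a single atom, which are proved in Section \ref{sec:atom}. Section \ref{sec:sharp} contains the proofs of Theorem \ref{thm:sharp} and Corollary \ref{cor:bulk}. The summation estimates behind the uniformity in $M$ are collected in the appendix.

\section{Proof of the main theorem}\label{sec:main}

Let $P$ be the projection onto $\ker(1-\Phi)$, which has finite rank, and put $\Phi^\circ=\Phi-P$. Then $\|\Phi^\circ\|_\op<1$ and $\Lambda=P\Lambda P$. We write
\[
L^\flat G=LG-\Lambda G .
\]
This operator is local in $x$. We call $\theta$ \emph{admissible} if $\kappa<2\theta<\kappa_*$. An admissible $\theta$ satisfies $\theta<\kappa$.

\begin{proposition}\label{prop:spec}
We have $\kappa>0$ and $H\ge c$. The operator $\Phi$ is injective and $\rho>0$ a.e. Moreover
\[
\la G,LG\ra\ge c\|G\|^2-C|\la\Phi,G\ra|^2\quad\text{and}\quad\la G,LG\ra\ge0\qquad\text{for all }G\in H^1(\R^6).
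\]
If $G$ is supported in $\{|x|\ge R_1\}$, with $R_1$ large, then $\la G,L^\flat G\ra\ge c\|G\|^2$.
\end{proposition}

\begin{proposition}\label{prop:decay}
Let $\theta$ be admissible. Then $e^{\theta\max(|x|,|y|)}\Phi\in H^1(\R^6)$, $e^{\theta|x|}u\in H^1(\R^3)$ for $u\in\Ran P$, and $0\le\varphi(x)\le Ce^{-2\theta|x|}/|x|$.
\end{proposition}

Let $S=L_0\Phi=\{W,\Phi\}$, and define
\begin{equation}\label{eq:alpha}
\alpha=\iint e^{\kappa(x_1+y_1)/2}\,\psi(x-y)\,S(x,y)\,dx\,dy,\qquad A=\frac{q\alpha^2}\pi .
\end{equation}

\begin{proposition}\label{prop:pair}
The integral \eqref{eq:alpha} converges absolutely. For every admissible $\theta$ and $|a|\ge1$,
\[
\big\la L_0\Phi,\Phi(\cdot-a,\cdot-a)\big\ra=\frac{\alpha^2}\pi\,\frac{e^{-\kappa|a|}}{|a|}+O\big(e^{-2\theta|a|}\big).
\]
\end{proposition}

Take these for granted. Fix an admissible $\theta>\kappa'/2$ and set
\[
\delta=e^{-\kappa'R/2},\qquad \eta=\tfrac14\big(\theta-\tfrac12\kappa'\big),\qquad d_j(x)=|x-a_j| .
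\]
Then $4\eta\le\theta$, and
\begin{equation}\label{eq:delta}
e^{-\theta R_{ij}}\le\delta\,e^{-4\eta R_{ij}}\qquad(i\ne j).
\end{equation}
By Lemma \ref{lem:sum}(a), the last factor is summable in $i$ with room to spare. A subscript $j$ on $\Phi,\Phi^\circ,P,\Lambda,\varphi,\rho,W,H,L,L^\flat$ means translation by $a_j$. We put
\[
\LL G=L_0G-\sum_j\{W_j,G\},\qquad \Lambda_*=\sum_j\Lambda_j,\qquad \rho_*=\sum_j\rho_j ,
\]
and $\|F\|_j=\|e^{\eta\max(d_j(x),d_j(y))}F\|_{H^1}$. Finally let
\[
Y_{ij}=\frac{\alpha^2}\pi\frac{e^{-\kappa R_{ij}}}{R_{ij}}\quad(i\neq j),\qquad Y_{jj}=0,\qquad J_j=\sum_iY_{ij}.
\]
Since $\kappa>\theta$, we have $0\le J_j\le C\delta$. The estimate \eqref{eq:main} is the statement
\[
E-M\Eat=-\frac q2\sum_jJ_j+O(M\delta^2).
\]

\begin{lemma}\label{lem:identity}
Let $\Psi\in H^1(\R^6)$ be real, $0\le\Psi\le1$ and $q\|\Psi\|^2=MZ$. Put $\rho_\Psi=q\int\Psi^2dy$. Then
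\begin{equation}\label{eq:identity}
\mathcal E(\Psi^2\otimes1_q)-M\Eat=\frac q2\la\Psi,\LL\Psi\ra+q\Tr\Lambda_*(1-\Psi^2)+D(\rho_\Psi-\rho_*)+U,
\end{equation}
where $U$ does not depend on $\Psi$ and $0\le U\le CM\delta^2$.
\end{lemma}

\begin{proof}
Expanding $D(\rho_\Psi)$ around $\rho_*$ gives
\[
\mathcal E=\frac q2\la\Psi,\LL\Psi\ra+\mu MZ-q\Tr\Lambda_*\Psi^2+D(\rho_\Psi-\rho_*)-D(\rho_*)+\sum_{i<j}\frac{Z^2}{R_{ij}} .
\]
For $M=1$ and $\Psi=\Phi$ this reads $\Eat=\mu Z-q\Tr\Lambda-D(\rho)$. Subtracting, we get \eqref{eq:identity} with
\[
U=\sum_{i<j}\Big(\frac{Z^2}{R_{ij}}-\iint\frac{\rho_i(x)\rho_j(y)}{|x-y|}\Big)=\sum_{i<j}\Big(Z\varphi_j(a_i)+\int\varphi_i\rho_j\Big).
\]
By Proposition \ref{prop:decay} and Hardy's inequality, each summand lies in $[0,Ce^{-2\theta R_{ij}}]$.
\end{proof}

\begin{remark}
For $M=1$, \eqref{eq:identity} shows that a minimizing $\Psi$ solves $L\Psi=0$, and so $\Psi=\Phi$ by Proposition \ref{prop:spec}. Thus $\mu$ and $A$ do not depend on any choice. For neutral atoms this also confirms two statements left open in \cite{FLSS}: the uniqueness of the spin-independent minimizer and the positivity of its density.
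\end{remark}

\begin{lemma}\label{lem:matrix}
We have $\|e^{\eta d_j(x)}\LL\Phi_j\|\le C\delta$, and
\[
\la\Phi_i,\LL\Phi_j\ra=-Y_{ij}+\varepsilon_{ij},\qquad\sup_j\sum_i|\varepsilon_{ij}|\le C\delta^2 .
\]
\end{lemma}

\begin{proof}
Since $L_j\Phi_j=0$, we have $\LL\Phi_j=-\sum_{l\ne j}\{W_l,\Phi_j\}$. Proposition \ref{prop:decay}, Hardy's inequality and $d_j+d_l\ge R_{jl}$ give
\[
\|e^{\eta d_j(x)}\{W_l,\Phi_j\}\|\le Ce^{-(\theta-\eta)R_{jl}},\qquad
|\la\Phi_i,\{W_l,\Phi_j\}\ra|\le Ce^{-\theta(R_{il}+R_{jl})} .
\]
The first bound and \eqref{eq:delta} prove the first claim. By the second bound, the terms with $l\notin\{i,j\}$ contribute $O(\delta^2)$ after summation over $l$ and $i$. The remaining term occurs when $l=i\ne j$. It equals $-\la L_0\Phi_i,\Phi_j\ra$, and Proposition \ref{prop:pair} applies.
\end{proof}

\begin{lemma}\label{lem:gap}
If $R$ is large and $G\in H^1(\R^6)$ is orthogonal to all $\Phi_j$, then $\la G,\LL G\ra\ge c\|G\|^2$.
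\end{lemma}

\begin{proof}
Choose smooth $\zeta_0,\dots,\zeta_M$ with $\sum\zeta_i^2=1$ and $\sum|\nabla\zeta_i|^2\le CR^{-2}$. For $j\ge1$ we require $\zeta_j=1$ on $\{d_j\le R/8\}$ and $\zeta_j=0$ on $\{d_j\ge R/4\}$. Let $1_j$ be the indicator function of $\{d_j\le R/8\}$. By Lemma \ref{lem:sum}(c),
\begin{equation}\label{eq:trunc}
\Big\|\sum_j\beta_j(B_j-1_jB_j1_j)\Big\|_\op=o(1)\qquad\text{for }B\in\{\Lambda,\Phi^\circ\},\ |\beta_j|\le2 .
\end{equation}
The map $B\mapsto\sum\zeta_iB\zeta_i$ is a contraction and fixes $\sum1_j\Lambda_j1_j$. Hence it changes $\Lambda_*$ by $o(1)$. With $G_{ij}=\zeta_i(x)\zeta_j(y)G$, the IMS formula gives
\[
\la G,\LL G\ra\ge\sum_{i,j=0}^M\la G_{ij},\LL G_{ij}\ra-o(1)\|G\|^2 .
\]
In each term we may discard any of the $\Lambda_l\ge0$. On the support of $\zeta_i$ we have $\sum_{l\ne i}\varphi_l=o(1)$. Up to $o(1)$, the operator $\LL$ is therefore bounded below
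\begin{itemize}
\item by $\kappa^2/4$ on $G_{00}$;
\item by $L_j^\flat\ge c$ on $G_{0j}$, and likewise on $G_{j0}$ after exchanging $x$ and $y$;
\item by $(H_i)_x+(H_j)_y-2/R\ge c$ on $G_{ij}$, for distinct $i,j\ge1$;
\item by $L_j$ on $G_{jj}$.
\end{itemize}
By Proposition \ref{prop:spec} we obtain $\la G,\LL G\ra\ge c\|G\|^2-C\sum_j|\la\Phi_j,G_{jj}\ra|^2$. Finally $\la\Phi_j,G_{jj}\ra=\la(\zeta_j\otimes\zeta_j-1)\circ\Phi_j,G\ra$, so the last sum is $o(1)\|G\|^2$ by Lemma \ref{lem:sum}(b).
\end{proof}

\begin{proposition}\label{prop:lower}
For large $R$, $\;E-M\Eat\ge-\frac q2\sum_jJ_j-CM\delta^2$.
\end{proposition}

\begin{proof}
Fix a smooth $\xi\ge0$, supported in the unit ball, with $2\la\Phi,\xi\Phi\ra=1$. Put $f=\sum_jJ_j\,\xi(\cdot-a_j)$. Then $0\le f\le C\delta$ and $\|\nabla f\|^2\le CM\delta^2$. Since $|\la\Phi_i,\xi(\cdot-a_l)\Phi_j\ra|\le Ce^{-\theta(R_{il}+R_{jl})}$, we have
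\begin{equation}\label{eq:fmatrix}
\la\Phi_i,\{f,\Phi_j\}\ra=J_j1_{i=j}+\varepsilon'_{ij},\qquad\sup_j\sum_i|\varepsilon'_{ij}|\le C\delta^2 .
\end{equation}

We claim that $\LL_f=\LL+\{f,\cdot\}$ satisfies $\LL_f\ge-C\delta^2$. Write $G=G_1+G_2$, where $G_1=\sum c_j\Phi_j$ and $G_2$ is orthogonal to all $\Phi_j$. As $|\la\Phi_i,\Phi_j\ra|\le Ce^{-\theta R_{ij}}$, the number $|c|^2=\sum|c_j|^2$ is comparable to $\|G_1\|^2$. Lemma \ref{lem:matrix}, \eqref{eq:fmatrix} and Schur's test give
\[
\la G_1,\LL_fG_1\ra\ge\frac12\sum_{i,j}Y_{ij}|c_i-c_j|^2-C\delta^2|c|^2\ge-C\delta^2|c|^2 .
\]
By Lemma \ref{lem:matrix} and Lemma \ref{lem:sum}(b), $\|\LL_fG_1\|\le C\delta|c|$. With Lemma \ref{lem:gap} we get
\[
\la G,\LL_fG\ra\ge-C\delta^2|c|^2-C\delta|c|\,\|G_2\|+c\|G_2\|^2\ge-C\delta^2\|G\|^2 ,
\]
which is the claim.

Now let $\Psi$ be as in Lemma \ref{lem:identity}, and use $D(\sigma)\ge\int f\sigma-\frac1{8\pi}\|\nabla f\|^2$. Since $\Tr\Lambda_*(1-\Psi^2)\ge0$, the right side of \eqref{eq:identity} is at least
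\[
\frac q2\la\Psi,\LL_f\Psi\ra-\int f\rho_*-CM\delta^2 .
\]
The first term is at least $-CM\delta^2$. By \eqref{eq:fmatrix}, $\int f\rho_*=\frac q2\sum_jJ_j+O(M\delta^2)$.
\end{proof}

\begin{proposition}\label{prop:upper}
For large $R$, $\;E-M\Eat\le-\frac q2\sum_jJ_j+CM\delta^2$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Pauli principle.} Let $(u_s)$ be a real orthonormal basis of $\Ran P$, possibly empty, and let $u_{js}$ be the translates. By \eqref{eq:delta}, their Gram matrix $\Gamma$ satisfies
\[
\sup_{j,s}\sum_{i,t}e^{3\eta R_{ij}}\big|(\Gamma-1)_{it,js}\big|\le C\delta .
\]
This matrix norm is submultiplicative, so $\Gamma^{-1/2}-1$ obeys the same bound. The functions $\tilde u_{js}=\sum_{i,t}(\Gamma^{-1/2})_{it,js}u_{it}$ are orthonormal, and
\begin{equation}\label{eq:low}
\|e^{3\eta d_j}(\tilde u_{js}-u_{js})\|_{H^1}\le C\delta .
\end{equation}
Let $\tilde P_j=\sum_s|\tilde u_{js}\ra\la\tilde u_{js}|$, $\tilde Q=1-\sum_j\tilde P_j$ and $B_j=\tilde Q\Phi_j^\circ\tilde Q\ge0$. By \eqref{eq:low}, $\|\tilde P_j-P_j\|_j\le C\delta$.

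The operator $e^{\eta d_j}\Phi^\circ_je^{(\theta-\eta)d_j}$ is bounded from $L^2$ to $H^1$, and $\Phi_j^\circ u_{js}=0$. Hence \eqref{eq:delta} and \eqref{eq:low} give
\[
\|e^{\eta d_j}\Phi_j^\circ\tilde u_{is}\|_{H^1}\le C\delta e^{-3\eta R_{ij}}\qquad\text{for all }i,j .
\]
By symmetry it follows that $|\la\tilde u_{is},\Phi^\circ_j\tilde u_{lt}\ra|\le C\delta e^{-\frac32\eta(R_{ij}+R_{lj})}$. Also $\|e^{\eta d_j}\tilde u_{is}\|_{H^1}\le Ce^{\eta R_{ij}}$. Expanding both factors $\tilde Q$ and summing, we find $\|B_j-\Phi_j^\circ\|_j\le C\delta$.

\emph{Step 2: neutrality.} Since $\Phi$ is injective, $n=\|\Phi^\circ\|^2>0$. By Step 1,
\[
\la B_i,B_j\ra=n\big(1_{i=j}+\varepsilon''_{ij}\big),\qquad\sup_j\sum_i|\varepsilon''_{ij}|\le C\delta .
\]
The map $\beta_j\mapsto(1-\beta_j\sum_i\varepsilon''_{ij}\beta_i)^{1/2}$ sends $[\frac12,2]^M$ into $[1-C\delta,1+C\delta]^M$. Let $(\beta_j)$ be a fixed point, and define
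\[
\Psi_j=\tilde P_j+\beta_jB_j,\qquad\Psi=\sum_j\Psi_j .
\]
The fixed point equation says that
\begin{equation}\label{eq:neutral}
q\la\Psi_j,\Psi\ra=q(\Tr P+n)=Z\qquad\text{for every }j .
\end{equation}
By \eqref{eq:trunc}, $\|\sum\beta_j\Phi_j^\circ\|_\op\le\|\Phi^\circ\|_\op+o(1)<1$. So $0\le\Psi\le1$, and Lemma \ref{lem:identity} applies to $\Psi$. The corrections $\Theta_j=\Psi_j-\Phi_j$ satisfy $\|\Theta_j\|_j\le C\delta$.

\emph{Step 3: the energy.} Put $\Theta=\sum\Theta_j$ and $\Psi_0=\sum\Phi_j$. By Lemma \ref{lem:sum}(b) and Lemma \ref{lem:matrix}, both $\|\Theta\|_{H^1}^2$ and $\|\LL\Psi_0\|^2$ are at most $CM\delta^2$. Moreover $\LL\le-\frac12\Delta_{x,y}+C$. Hence
\[
\la\Psi,\LL\Psi\ra\le\la\Psi_0,\LL\Psi_0\ra+CM\delta^2\le-\sum_jJ_j+CM\delta^2 .
\]
Next, $(1-\Psi^2)\tilde u_{js}=0$, so that $\la u_{js},(1-\Psi^2)u_{js}\ra\le\|u_{js}-\tilde u_{js}\|^2$. This gives $\Tr\Lambda_*(1-\Psi^2)\le CM\delta^2$.

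Finally $\rho_\Psi-\rho_*=\sum_j\sigma_j$, where
\[
\sigma_j(x)=q\int\Big(\Theta_j\circ\Psi+\Phi_j\circ\Theta+\sum_{i\ne j}\Phi_j\circ\Phi_i\Big)(x,y)\,dy .
\]
By \eqref{eq:neutral}, $\int\sigma_j=0$. Sobolev's inequality gives $\|\int F\circ F'\,dy\|_{L^2(\R^3)}\le C\|F\|_{H^1}\|F'\|_{H^1}$. We apply this, with the weights, to each product of a kernel centred at $a_j$ and a kernel centred at $a_i$. Each product contributes at most $C\delta e^{-\eta R_{ij}/2}$ to $\|e^{\eta d_j/2}\sigma_j\|$. Thus $\|e^{\eta d_j/2}\sigma_j\|\le C\delta$, and Lemma \ref{lem:sum}(d) yields $D(\rho_\Psi-\rho_*)\le CM\delta^2$. We conclude by \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Propositions \ref{prop:lower} and \ref{prop:upper}, and recall that $\delta^2=e^{-\kappa'R}$.
\end{proof}

\section{Analysis of a single atom}\label{sec:atom}

Here we prove Propositions \ref{prop:spec}--\ref{prop:pair}. At the outset we only know that $\kappa\ge0$. Let $N(s)=\int_{|y|>s}\rho$. The atom is neutral and radial, so Newton's theorem gives
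\begin{equation}\label{eq:newton}
\varphi(s)=\int_{|y|>s}\Big(\frac1s-\frac1{|y|}\Big)\rho(y)\,dy,\qquad-\varphi'(s)=\frac{N(s)}{s^2},\qquad s\varphi(s)\le N(s)\le s\varphi(s/2).
\end{equation}

\subsection{Positivity}
Let $\chi>0$ be a bounded function that vanishes at infinity and has $\nabla\chi\in L^2$. Suppose that $\epsilon\ge0$ and $\epsilon\|\nabla\chi\|^2\le4\pi$, and set
\[
L_\epsilon G=LG+\epsilon\,\chi G\chi=\{H,G\}-k\circ G,\qquad k(x,y)=w(x,y)-\epsilon\chi(x)\chi(y).
\]
The kernel $k$ is positive definite, because $|\int\chi\sigma|^2\le\frac1{2\pi}\|\nabla\chi\|^2D(\sigma)$.

Let $G\in H^1(\R^6)$ be self-adjoint, with positive and negative parts $G_\pm$. These belong to $H^1$, since $G_\pm^2\le G^2$. Expanding them in eigenfunctions, one sees that $\la G_+,\{H,G_-\}\ra=0$ and $\la G_+,k\circ G_-\ra\ge0$. Therefore
\begin{equation}\label{eq:BD}
\la G_+,L_\epsilon G_-\ra\le0 .
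\end{equation}
Suppose that $L_\epsilon+\lambda\ge c$ and $(L_\epsilon+\lambda)G=F\ge0$. Then \eqref{eq:BD} gives $0\le\la G_-,F\ra\le-c\|G_-\|^2$, so $G\ge0$. Thus such resolvents preserve the cone of positive operators. By Euler's formula, so does $e^{-tL_\epsilon}$.

\begin{lemma}\label{lem:PF}
We have $H\ge c$ and $L\ge0$, and the kernel of $L$ is spanned by $\Phi$. The operator $\Phi$ is injective and $\rho>0$ a.e.
\end{lemma}

\begin{proof}
For $G=\sum\lambda_i|\phi_i\ra\la\phi_i|\ge0$ in $H^1(\R^6)$, let $\Omega_G=\{x:\int|G(x,y)|^2dy=0\}$. For $u\in H^1(\R^3)$,
\begin{equation}\label{eq:strict}
\la u,(w\circ G)u\ra=2\sum_i\lambda_iD(u\bar\phi_i)\ge0,
\end{equation}
with equality only if $u\in L^2(\Omega_G)$.

The essential spectrum of $H$ is $[-\mu,\infty)$. Suppose that $H$ has a real ground state $u$ with eigenvalue $\lambda\le0$. Then $\la u,(w\circ\Phi)u\ra=2\lambda\la u,\Phi u\ra\le0$, so $u\in L^2(\Omega_\Phi)$. Functions in $\Ran P$ vanish on $\Omega_\Phi$, so $\Lambda u=\Lambda|u|=0$. Hence $|u|$ is also a ground state, and it solves a local Schr\"odinger equation. Thus $|u|>0$ a.e., which forces $\Phi=0$. This contradiction proves $H\ge c$.

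Next let $0\ne G\ge0$ and $LG=0$. Then
\[
G=\int_0^\infty e^{-tH}(w\circ G)e^{-tH}\,dt .
\]
If $Gu=0$, then by \eqref{eq:strict} we have $e^{-tH}u\in L^2(\Omega_G)$ for a.e.\ $t>0$, hence for all $t\ge0$. Clearly $L^2(\Omega_G)\subset\ker G$. So $\ker G=L^2(\Omega_G)$, and this space is invariant under $e^{-tH}$. Multiplication by the indicator function of $\Omega_G$ then commutes with $H$ and preserves $H^1$. An indicator function in $H^1_{\rm loc}(\R^3)$ is constant. Hence $\Omega_G$ is a null set and $G$ is injective. This applies in particular to $\Phi$.

If $-C\Phi\le G\le C\Phi$, then the same bounds hold for $e^{-tL}G$, and so $\|e^{-tL}G\|\le C\|\Phi\|$. Such $G$ span a dense subspace, because $\Phi$ is injective. Therefore $L\ge0$.

Finally let $G=G^*$ and $LG=0$. By \eqref{eq:BD} and $L\ge0$ we get $LG_\pm=0$. The operators $G_+$ and $G_-$ cannot both be injective, so one of them vanishes. If in addition $\la\Phi,G\ra=0$, then $G=0$.
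\end{proof}

The next lemma is our substitute for the comparison principle.

\begin{lemma}\label{lem:dom}
Let $\epsilon>0$ and $u\in\Ran\Phi$. There is $G\in H^2(\R^6)$ with
\[
L_\epsilon G=|\chi u\ra\la\chi u|,\qquad0\le G\le C_u\Phi .
\]
\end{lemma}

\begin{proof}
Put $F=|\chi u\ra\la\chi u|$. For a suitable $C_u$ we have $F\le C_u\epsilon\chi\Phi\chi=C_uL_\epsilon\Phi$. For $\lambda>0$ let $G_\lambda=(L_\epsilon+\lambda)^{-1}F\ge0$. Then $(L_\epsilon+\lambda)(C_u\Phi-G_\lambda)\ge0$, so $G_\lambda\le C_u\Phi$. In particular $G_\lambda$ is bounded in $L^2$. Any weak limit as $\lambda\to0$ has the stated properties.
\end{proof}

\subsection{The chemical potential}
For a bounded real Lipschitz function $g(x)$ and $G\in H^2(\R^6)$, we have Agmon's identity \cite{Ag}
\begin{equation}\label{eq:agmon}
\operatorname{Re}\la g^2G,L^\flat G\ra=\la gG,L^\flat gG\ra-\tfrac12\big\||\nabla g|G\big\|^2 .
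\end{equation}
For $G=\Phi$ we have $L^\flat\Phi=-\Lambda$, and the left side equals $-\Tr(g^2\Lambda)\le0$.

\begin{lemma}\label{lem:moment}
The operator $\la x\ra\Lambda^{1/2}$ is Hilbert--Schmidt.
\end{lemma}

\begin{proof}
Choose $s$ with $\|1_{\{|x|>s\}}\Phi\|_\op^2\le\frac12$, and let $g=\min\{(|x|-s)_+,n\}$. Since $L\ge0$,
\[
\la g\Phi,L^\flat g\Phi\ra\ge-\|\Lambda^{1/2}g\Phi\|^2\ge-\tfrac12\Tr(g^2\Lambda).
\]
So \eqref{eq:agmon} gives $\Tr(g^2\Lambda)\le\|\Phi\|^2$. Let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:kappa}
We have $\kappa>0$.
\end{lemma}

\begin{proof}
Suppose that $\kappa=0$. Take $\chi=\la x\ra^{-1}$ and $\epsilon=\frac1{16}$, so that $\epsilon\|\nabla\chi\|^2\le4\pi$. For a function $v$ on $\R^3$ write $\mathcal Jv=v(X)\psi(r)$. Then $L_0\mathcal Jv=\mathcal J(-\frac14\Delta v)$.

\emph{Step 1: bounds on $\varphi$.} By the Cauchy--Schwarz inequality,
\[
\|\Lambda^{1/2}\mathcal Jv\|^2\le\int v^2\,b,\qquad b(X)=C\int\psi\big(2(X-y)\big)\Lambda(y,y)\,dy ,
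\]
and $b(X)=o(|X|^{-2})$ by Lemma \ref{lem:moment}. Hence $L\ge0$ gives, for real $v\in H^1$,
\begin{equation}\label{eq:hardy}
\int\tfrac14|\nabla v|^2+2(b-\bar\varphi)v^2\ge0,\qquad\bar\varphi(X)=\int\varphi(X+r/2)\psi(r)^2\,dr .
\end{equation}
Test this with a bump function on $\{s<|X|<2s\}$. As $\varphi$ is nonnegative and nonincreasing, we get $\varphi(s)\le Cs^{-2}$ for $s\ge1$. By \eqref{eq:newton}, also $|\varphi'(s)|\le Cs^{-3}$. Distinguishing the cases $|r|\le|X|$ and $|r|>|X|$, we deduce
\begin{equation}\label{eq:osc}
|\varphi(x)-\varphi(X)|+|\chi(x)\chi(y)-\chi(X)^2|\le C\la r\ra^3\la X\ra^{-3}\big(1+|x|^{-1}+|X|^{-1}\big).
\end{equation}
In particular $\bar\varphi=\varphi+O(|X|^{-3})$ at infinity. So there is $s_0$ such that
\begin{equation}\label{eq:coer}
\int\tfrac14|\nabla v|^2+(\epsilon\chi^2-2\varphi)v^2\ge\frac\epsilon2\int\chi^2v^2\qquad\text{if }\operatorname{supp}v\subset\{|X|\ge s_0\}.
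\end{equation}

\emph{Step 2: a slowly growing solution.} Let $v$ be the radial solution of
\[
\Delta v=4(\epsilon\chi^2-2\varphi)v\quad\text{for }s>s_0,\qquad v(s_0)=0,\quad v'(s_0)=1 .
\]
By \eqref{eq:coer}, $v$ has no further zero. The function $g=sv$ satisfies $g''\le\frac5{16}s^{-2}g$. Its Wronskian with $s^{5/4}$ is therefore nonincreasing, so $(g/s^{5/4})'\le Cs^{-5/2}$. This and the equation give
\[
0<v\le Cs^{1/4},\qquad|v'|\le Cs^{-3/4}.
\]
Let $\omega_n=\omega(\cdot/n)$, where $\omega\in C_c^\infty$ equals $1$ near the origin. Inserting $\omega_nv$ in \eqref{eq:coer} gives $\frac\epsilon2\int\chi^2\omega_n^2v^2\le\frac14\int|\nabla\omega_n|^2v^2$. If $\chi v$ were square integrable, the right side would tend to zero. Hence
\begin{equation}\label{eq:notL2}
\chi v\notin L^2 .
\end{equation}
We now cut off $v$ smoothly near $s_0$, extend it by zero, and put $\Xi=\mathcal Jv$. Then $\mathcal R=L_\epsilon\Xi$ is given by
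\[
\mathcal R=\mathcal Jv_0-\big(\varphi(x)+\varphi(y)-2\varphi(X)\big)\Xi+\epsilon\big(\chi(x)\chi(y)-\chi(X)^2\big)\Xi+\{\Lambda,\Xi\},
\]
where $v_0$ is bounded and has compact support.

Let $m=\la x\ra^{1/2}\la y\ra^{1/2}\le C\la X\ra\la r\ra$. We claim that $m\circ\mathcal R\in L^2$. This is clear for the first term. For the next two it follows from \eqref{eq:osc}, because $\la X\ra^{1+\frac14-3}\in L^2(\R^3)$. For the last term, note that $\la x\ra^{-3/4}\Xi\la y\ra^{1/2}$ is a bounded operator, and use Lemma \ref{lem:moment}.

Moreover $L_\epsilon\mathcal J(\omega_nv)\to\mathcal R$ in $L^2$. Indeed, the terms containing derivatives of $\omega_n$ have norm $O(n^{-1/4})$, and the others converge by dominated convergence.

\emph{Step 3: duality.} Let $F$ be a finite linear combination of operators $|\chi u\ra\la\chi u|$ with $u\in\Ran\Phi$. By Lemma \ref{lem:dom}, $F=L_\epsilon G$ for some $G\in H^2$. Since $L\ge0$,
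\[
\epsilon\|m^{-1}\circ G\|^2\le\la G,L_\epsilon G\ra\le\|m\circ F\|\,\|m^{-1}\circ G\| .
\]
Therefore
\[
|\la\Xi,F\ra|=\lim_{n\to\infty}\big|\la L_\epsilon\mathcal J(\omega_nv),G\ra\big|=|\la\mathcal R,G\ra|\le C\|m\circ F\| .
\]
The operator $B=\chi^{1/2}\Xi\chi^{1/2}$ is bounded. By polarization, the last inequality says that $|\Tr BF'|\le C\|F'\|$ for every finite sum $F'$ of operators $|z\ra\la z'|$ with $z,z'\in\chi^{1/2}\Ran\Phi$. This subspace is dense, so it contains an orthonormal basis. Thus $B$ is Hilbert--Schmidt, that is,
\[
\iint\chi(x)\chi(y)v(X)^2\psi(r)^2\,dx\,dy<\infty .
\]
This contradicts \eqref{eq:notL2}.
\end{proof}

\subsection{Decay and the interaction of two tails}

\begin{lemma}\label{lem:agmon}
Let $\theta$ be admissible. There are $R_1$ and $c>0$ such that
\begin{equation}\label{eq:ext}
\la G,L^\flat G\ra\ge\big(\tfrac12\theta^2+c\big)\|G\|^2\qquad\text{if }\operatorname{supp}G\subset\{|x|\ge R_1\}.
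\end{equation}
For all $G\in H^2(\R^6)$,
\begin{equation}\label{eq:weighted}
\|e^{\theta|x|}G\|_{H^1}\le C\big(\|e^{\theta|x|}L^\flat G\|+\|G\|\big).
\end{equation}
Moreover $e^{\theta|x|}\Phi\in H^1(\R^6)$.
\end{lemma}

\begin{proof}
Localize in $y$ to the regions $|y|\le R_1/2$ and $|y|\ge R_1/4$. The localization error, including that of $\Lambda$, tends to zero as $R_1\to\infty$. In the first region, $w\le2/R_1$ and $H_y\ge0$ give $L^\flat\ge-\mu-\varphi(R_1)-2/R_1$. In the second, we discard $\Lambda$ and get $L^\flat\ge L_0-2\varphi(R_1/4)\ge\frac14\kappa^2-2\varphi(R_1/4)$. Admissibility implies
\[
\tfrac12\theta^2<\min\big\{\tfrac14\kappa^2,\ \tfrac18(\kappa^2+1)\big\}=\min\big\{\tfrac14\kappa^2,-\mu\big\},
\]
and \eqref{eq:ext} follows.

Now use \eqref{eq:agmon} with $g=\zeta(x)e^{\theta\min(|x|,n)}$, where $\zeta=0$ for $|x|\le R_1$ and $\zeta=1$ for $|x|\ge2R_1$. By \eqref{eq:ext},
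\[
c\|gG\|^2\le\operatorname{Re}\la g^2G,L^\flat G\ra+C\|G\|^2 .
\]
Since $L^\flat\ge-\frac14\Delta_{x,y}-C$, a second use of \eqref{eq:agmon} gives the same bound for $\|gG\|_{H^1}^2$. Also $\|G\|_{H^1}\le C(\|L^\flat G\|+\|G\|)$. Letting $n\to\infty$ we obtain \eqref{eq:weighted}. For $G=\Phi$ the term $\la g^2G,L^\flat G\ra$ is nonpositive, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spec}]
By Lemmas \ref{lem:PF}, \ref{lem:kappa} and \ref{lem:agmon}, it only remains to show that $0$ is not in the essential spectrum of $L$. We have $L\ge L^\flat$, so \eqref{eq:ext} holds for $L$. By symmetry it also holds with $x$ and $y$ exchanged. Localizing in both variables gives $L+C1_{\{|x|,|y|\le s\}}\ge c$ for large $s$. The added term is relatively compact.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
The first claim follows from Lemma \ref{lem:agmon} and the symmetry of $\Phi$. The second follows from $u=\Phi u$. Finally $N(s)\le Ce^{-2\theta s}$, and \eqref{eq:newton} gives the bound on $\varphi$.
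\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
Fix an admissible $\theta_1>\theta$. By Proposition \ref{prop:decay} and Hardy's inequality, $e^{\theta_1(|x|+|y|)}S\in L^2$. Hence $p(X)=\|S(X,\cdot)\|_{L^2(dr)}$ satisfies $e^{2\theta_1|X|}p\in L^2$. This proves that \eqref{eq:alpha} converges, and also that $p*p\le Ce^{-2\theta_1|X|}$.

The quantity to be computed is $\la S,L_0^{-1}S(\cdot-a,\cdot-a)\ra$. By \eqref{eq:L0}, $L_0^{-1}$ is convolution in $X$ with the operator-valued kernel
\begin{equation}\label{eq:green}
\frac1{\pi|X|}\exp\big(-\sqrt{\kappa^2+4\mathfrak h}\;|X|\big).
\end{equation}
On the complement of $\psi$ we have $\sqrt{\kappa^2+4\mathfrak h}\ge\sqrt{\kappa^2+3/4}>2\theta_1$. This part therefore contributes $O(e^{-2\theta|a|})$.

The remaining part is $(\sigma*\mathcal Y)(a)$, where
\[
\mathcal Y(X)=\frac{e^{-\kappa|X|}}{\pi|X|},\qquad\sigma=s*s,\qquad s(X)=\int S(X,r)\psi(r)\,dr .
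\]
The function $\sigma$ is radial, $|\sigma|\le Ce^{-2\theta_1|X|}$, and $\int\sigma e^{\kappa X_1}=\alpha^2$. The region $|X|\ge|a|$ contributes $O(e^{-2\theta_1|a|})$ to the convolution. By the mean value property for $\Delta-\kappa^2$, the region $|X|<|a|$ contributes exactly
\[
\mathcal Y(a)\int_{|X|<|a|}\sigma(X)e^{\kappa X_1}\,dX=\alpha^2\mathcal Y(a)+O\big(e^{-2\theta|a|}\big).\qedhere
\]
\end{proof}

\section{Sharpness of the rate}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix an admissible $\theta$. For $0\le t\le\kappa$ put $\Xi_t=e^{tX_1}\psi(r)$.

Suppose that $G\in H^2(\R^6)$ and $e^{\theta(|x|+|y|)}L_0G\in L^2$. By \eqref{eq:green}, the integral $\la\Xi_t,G\ra$ converges absolutely for $t<\kappa$, and $\frac14(\kappa^2-t^2)\la\Xi_t,G\ra=\la\Xi_t,L_0G\ra$. Thus
\begin{equation}\label{eq:flux}
\la\Xi_\kappa,L_0G\ra=\lim_{t\uparrow\kappa}\tfrac14(\kappa^2-t^2)\la\Xi_t,G\ra .
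\end{equation}
The Fourier transform of $\psi$ is positive, so $\Xi_t=e^{tx_1/2}\psi(x-y)e^{ty_1/2}$ is a positive definite kernel. Truncating the exponentials, we see that $\la\Xi_t,G\ra\ge0$ if $G\ge0$. So \eqref{eq:flux} is a monotone functional of $G$. Its value at $\Phi$ is $\alpha$.

Assume that $\alpha=0$. Take $\chi=e^{-\theta\la x\ra}$ and a small $\epsilon>0$. By Proposition \ref{prop:spec} and $\la\Phi,\chi\Phi\chi\ra>0$, we have $L_\epsilon\ge c$. Let $u\in\Ran\Phi$ be real, put $z=\chi u$ and $F=|z\ra\la z|$, and let $G$ be given by Lemma \ref{lem:dom}. Then $\|G\|\le C\|F\|$ and $L^\flat G=F-\Lambda G-\epsilon\chi G\chi$. Hence \eqref{eq:weighted} gives
\begin{equation}\label{eq:Gbound}
\|e^{\theta|x|}G\|_{H^1}\le C\|e^{\theta|x|}z\|\,\|z\| ,
\end{equation}
with $C$ independent of $u$. The same holds with $|y|$ in place of $|x|$ on the left, since $G$ is self-adjoint. Therefore
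\[
L_0G=F+\{W,G\}-\epsilon\chi G\chi
\]
has the decay required for \eqref{eq:flux}. As $0\le G\le C_u\Phi$ and $\alpha=0$, we conclude that $\la\Xi_\kappa,L_0G\ra=0$. In other words,
\[
\la\Xi_\kappa,F\ra=-\la\Xi_\kappa,\{W,G\}\ra+\epsilon\la\Xi_\kappa,\chi G\chi\ra .
\]
Write $g=e^{\kappa x_1/2}$. We have
\[
|\la\Xi_\kappa,\varphi G\ra|\le\|g\varphi\|\,\|\psi\|\,\|Gg\|,\qquad|\la\Xi_\kappa,\Lambda G\ra|\le\|g\Lambda\|\,\|\psi\|_{L^1}\|Gg\| ,
\]
and $|\la\Xi_\kappa,\chi G\chi\ra|\le C\|G\|$. Since $\theta>\kappa/2$, these bounds and \eqref{eq:Gbound} imply
\begin{equation}\label{eq:absurd}
\iint g(x)z(x)\,\psi(x-y)\,g(y)z(y)\,dx\,dy\le C\|e^{\theta|x|}z\|\,\|z\| .
\end{equation}
Both sides are continuous in the norm $\|e^{\theta|x|}z\|$, and $\Ran\Phi$ is dense. So \eqref{eq:absurd} holds for every real $z\in C_c^\infty$. Take $z=z_0(\cdot-ne_1)$ with $z_0\ge0$ nonzero. The left side is a positive multiple of $e^{\kappa n}$, while the right side is at most $Ce^{\theta n}$. This is impossible for large $n$, because $\theta<\kappa$.

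Hence $\alpha\ne0$ and $A>0$. The formula for two atoms now follows from \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bulk}]
The kissing number in $\R^3$ is twelve \cite{SW}. By compactness and scaling there is $\tau>0$ such that, in any configuration with mutual distances at least $R$, each point has at most twelve others within distance $(1+\tau)R$. The more distant points contribute $O(e^{-\kappa(1+\tau/2)R})$ to $\sum_{i\ne j}e^{-\kappa R_{ij}}/R_{ij}$ for each fixed $j$. So \eqref{eq:main} gives the lower bound.

For the upper bound, take the points in a large ball of a face-centred cubic lattice with nearest neighbour distance $R$. As the ball grows, the proportion of points with twelve nearest neighbours tends to one. Apply \eqref{eq:main} again.
\end{proof}

\appendix
\section{Summation estimates}

\begin{lemma}\label{lem:sum}
Let $a_1,\dots,a_M$ have mutual distances at least $1$, let $d_j(x)=|x-a_j|$, and let $\eta>0$. The following hold with $C=C(\eta)$.
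\begin{enumerate}
\item[(a)] $\sum_je^{-\eta d_j(x)}\le C$ for all $x$.
\item[(b)] For kernels $F_j$ and $G$,
\[
\Big\|\sum_jF_j\Big\|^2\le C\sum_j\|e^{\eta d_j(x)}F_j\|^2,\qquad\sum_j|\la F_j,G\ra|^2\le C\|G\|^2\sup_j\|e^{\eta d_j(x)}F_j\|^2 .
\]
\item[(c)] For operators $B_j$, $\;\|\sum_jB_j\|_\op\le C\sup_j\|e^{\eta d_j}B_je^{\eta d_j}\|_\op$.
\item[(d)] If $\int\sigma_j=0$ for all $j$, then $D(\sum_j\sigma_j)\le C\sum_j\|e^{\eta d_j}\sigma_j\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A ball of radius $n\ge1$ contains at most $Cn^3$ of the points, which gives (a). Consequently
\begin{equation}\label{eq:partition}
\sum_j\|e^{-\eta d_j}G\|^2\le C\|G\|^2
\end{equation}
for every function or kernel $G$. The second inequality in (b) follows from $|\la F_j,G\ra|\le\|e^{\eta d_j}F_j\|\,\|e^{-\eta d_j}G\|$. The first follows from the same bound by duality. For (c), estimate $|\la u,B_ju'\ra|$ by $\|e^{\eta d_j}B_je^{\eta d_j}\|_\op\|e^{-\eta d_j}u\|\,\|e^{-\eta d_j}u'\|$, and use \eqref{eq:partition}.

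The log-concave measure $e^{-2\eta|x|}dx$ satisfies a Poincar\'e inequality \cite{Bo}. Hence, for $g\in C_c^\infty$ and suitable constants $c_j$,
\[
\Big|\int\sigma_jg\Big|=\Big|\int\sigma_j(g-c_j)\Big|\le C\|e^{\eta d_j}\sigma_j\|\,\|e^{-\eta d_j}\nabla g\| .
\]
Summing over $j$ and using \eqref{eq:partition}, we bound the $\dot H^{-1}$ norm of $\sum\sigma_j$. This proves (d).
\end{proof}

\end{document}
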